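\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ph}{\vec{\Phi}}
\newcommand{\Ps}{\vec{\Psi}}
\newcommand{\n}{\vec{n}}
\newcommand{\N}{\vec{N}}
\newcommand{\e}{\vec{e}}
\newcommand{\D}{\nabla}
\newcommand{\Lg}{\mathscr{L}_g}
\newcommand{\Lz}{\mathscr{L}_0}
\newcommand{\J}{\mathscr{J}}
\newcommand{\So}{\Sigma^{\ast}}
\newcommand{\vg}{\,d\mathrm{vol}_g}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{A Short Proof of the Matrix Formula for the Morse Index\\ of Inverted Minimal Surfaces}
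\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Michelat's theorem that the Willmore Morse index of an inverted minimal surface with $n$ embedded ends is the index of an $n\times n$ matrix, and is at most $n-1$ for smooth immersions. The proof covers every genus and both planar and catenoid ends. The original statement also prescribes the diagonal of the matrix. We prove this clause for a class of surfaces that contains all immersed Willmore spheres, and show that it is false for the trinoid.
\end{abstract}

\tableofcontents

\section{Introduction}

The Willmore energy of a closed surface $\Ps:\Sigma\rightarrow\R^3$ with principal curvatures $\kappa_1,\kappa_2$ is
\begin{align*}
W(\Ps)=\int_\Sigma H^2\,d\mathrm{vol},\qquad H=\frac{\kappa_1+\kappa_2}{2}.
\end{align*}
Rivi\`ere's min-max approach to the sphere eversion \cite{riviere} produces critical points of $W$, and one hopes to recognise them by their Morse index. The main source of examples is conformal invariance: the inversion of a minimal surface solves the Willmore equation. Bryant \cite{bryant} proved that, up to a translation, every immersed Willmore sphere in $\R^3$ is the inversion of a complete minimal surface of finite total curvature with $n$ embedded planar ends, and that its energy is $4\pi n$.

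For planar ends, Michelat \cite{michelat1} bounded the index by $n$. In \cite{michelat2} he allowed catenoid ends as well, and identified the index with that of an $n\times n$ matrix. His proof solves fourth order boundary value problems outside small discs, passes to the limit by an analysis of indicial roots, and expands a renormalised energy. Independently, Hirsch and M\"ader-Baumdicker \cite{hm} treated planar ends. They obtained the bound $n-d$, where $d$ is the dimension of the span of the normals at the ends, and proved equality for spheres by computing the second variation on functions with logarithmic terms. With Kusner \cite{hkm}, they showed that $d=3$ for all non-round spheres.

Our proof needs no renormalised energy and no expansion of any minimiser. It rests on the fact that the second derivative of $W$ is continuous on $W^{2,2}(\Sigma)$, where the closure of the functions supported away from the ends has codimension $n$. On those functions the second derivative is the integral of a square, and elementary Hilbert space theory does the rest.

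\section{Main results}

Throughout, $\Sigma$ is a closed connected Riemann surface and $\So=\Sigma\setminus\{p_1,\cdots,p_n\}$. We fix a complete conformal minimal immersion $\Ph:\So\rightarrow\R^3\setminus\{0\}$ with finite total curvature and embedded ends, with induced metric $g$ and Gauss map $\n$. The ends $p_1,\cdots,p_m$ are catenoid ends, with flux $\beta_j\neq0$. The others are planar, and we set $\beta_j=0$ for $j>m$. Let $\Ps=\Ph/|\Ph|^2$ be the inversion of $\Ph$, and let $\N$ be its unit normal.

A function $v$ is \emph{admissible} if $v\in W^{2,2}\cap W^{1,\infty}(\Sigma)$. We write
\begin{align*}
v(P)=(v(p_1),\cdots,v(p_n)),\qquad Q(v)=D^2W(\Ps)(v\N,v\N)
\end{align*}
(see \eqref{defQ}). The Morse index $\Ind_W(\Ps)$ is the largest dimension of a space of admissible functions on which $Q$ is negative definite. The index of a symmetric matrix is its number of negative eigenvalues.

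\begin{main}\label{ta}
There is a matrix $\Lambda\in\mathrm{Sym}_n(\R)$ with the following properties.
\begin{itemize}
\item[(1)] For every $a\in\R^n$ there is an admissible $v$ with $v(P)=a$ and $Q(v)=4\pi(2n+1)\s{\Lambda a}{a}$.
\item[(2)] $\Ind_W(\Ps)=\Ind\Lambda\leq n$.
\item[(3)] If $\Ps$ is a smooth immersion, then $m=0$ and $\Ind_W(\Ps)\leq n-1$. This bound holds more generally whenever $\n(p_1),\cdots,\n(p_m)$ are parallel.
\end{itemize}
\end{main}

\begin{maincor}\label{tb}
Every Willmore immersion $\Ps:S^2\rightarrow\R^3$ satisfies $\Ind_W(\Ps)\leq\frac{1}{4\pi}W(\Ps)-1$.
\end{maincor}

The factor $4\pi(2n+1)$ is kept only for comparison with \cite[Theorem A]{michelat2}. That statement contains one further assertion, namely that
\begin{align}\label{diag}
\Lambda_{j,j}=\frac{4}{2n+1}\beta_j^2\qquad\text{for all }1\leq j\leq n.
\end{align}
To test \eqref{diag}, we compute the index. The Gauss map extends smoothly to $\Sigma$. So if $g_0$ is a smooth conformal metric on $\Sigma$, the Jacobi operator $\Lg=\Delta_g-2K_g$ of $\Ph$ satisfies
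\begin{align*}
\Lg u\vg=\Lz u\,d\mathrm{vol}_{g_0},\qquad\text{where }\Lz=\Delta_{g_0}+|d\n|_{g_0}^2
\end{align*}
has smooth coefficients on all of $\Sigma$. Define
\begin{align*}
\J&=\{f\in C^\infty(\Sigma):\ \Lz f=0,\ df(p_i)=0\text{ for all }i\},\qquad E=\{f(P):f\in\J\}\subset\R^n,\\
q(a)&=\inf\{Q(v):\ v\in W^{2,2}(\Sigma),\ v(P)=a\}\in[-\infty,\infty).
\end{align*}

\begin{main}\label{tc}
The function $q$ equals $-\infty$ outside $E$. On $E$ it is a quadratic form, given by \eqref{qformula}, and
\begin{align*}
\Ind_W(\Ps)=n-\dim E+\Ind(q|_E).
\end{align*}
\end{main}

We call $\Ph$ \emph{non-degenerate} if every $f\in\J$ is of the form $\s{\n}{\e}$ with $\e\in\R^3$. This is implied by the usual requirement that all bounded Jacobi fields come from translations.

\begin{main}\label{td}
\leavevmode
\begin{itemize}
\item[(1)] If $\Sigma=S^2$ and $m\leq3$, then $\Ph$ is non-degenerate.
\item[(2)] If $\Ph$ is non-degenerate and $\n(p_1),\cdots,\n(p_m)$ are parallel (for instance if $m=0$), then the matrix of Theorem \ref{ta} can be chosen to satisfy \eqref{diag}. This applies to all immersed Willmore spheres.
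\item[(3)] If $\Ph$ is the Jorge--Meeks trinoid, then $\Ind_W(\Ps)=n=3$, and no matrix satisfying \eqref{diag} has this index.
\end{itemize}
\end{main}

\begin{remark}
Thus \eqref{diag} is false in general, while every other assertion of \cite[Theorem A]{michelat2} is proved here in its original generality. We do not decide whether \eqref{diag} can be arranged for a given degenerate surface, even when its ends are planar. The matrix $\Lambda$ is not unique, whereas $E$ and $q$ are canonical.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Formula \eqref{square}, and the sign of $Q$ on functions vanishing at the ends, go back to \cite{michelat1}. Translations are used to lower the bound on the index in \cite{hm}. Theorem \ref{tc} is a dual form of the link between the index and logarithmically growing Jacobi fields found in \cite{hm}, which builds on \cite{pr}. For spheres with planar ends, Theorems \ref{tc} and \ref{td} recover the index formula of \cite{hm}. The proof of Theorem \ref{td}(1) combines the quadratic differential of Montiel and Ros \cite{mr} with a degree count modelled on Bryant's \cite{bryant}.
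\end{remark}

Theorem \ref{ta} and Corollary \ref{tb} are proved in Sections \ref{second} and \ref{equality}, and do not depend on the later sections.

\section{The second derivative of the Willmore energy}\label{second}

In this section $A$, $H$, $\D$ and $\Delta$ denote the second fundamental form, mean curvature, connection and Laplacian of $\Ps$. The differential of the inversion at $\Ph$ is $|\Ph|^{-2}$ times a reflection. Hence we may take
\begin{align}\label{normal}
\N=\n-2\s{\Ph}{\n}\frac{\Ph}{|\Ph|^2},
\end{align}
and the velocity $v\N$ of $\Ps$ corresponds to the velocity $|\Ph|^2v\,\n$ of $\Ph$.

\subsection{The surface near an end}

We use the classical fact that $\partial\Ph$ is meromorphic on $\Sigma$, with a pole of order exactly two at an embedded end $p$ (\cite{osserman}, \cite{jm}). Its residue is real because $\Ph$ is single-valued. By conformality, its leading coefficient is a null vector orthogonal to the residue. So in suitable orthonormal coordinates of $\R^3$ and a suitable chart $z=x_1+ix_2$ centred at $p$, with $r=|z|$, we have
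\begin{align}\label{end}
\Ph=\Big(\frac{x}{r^2},\beta\log r\Big)+\text{a smooth map},\qquad \n=(\beta x,1)+O(r^2).
\end{align}
Here $\beta$ is the flux, and the second formula follows from $\s{\partial_z\Ph}{\n}=0$. Dividing $r^2\Ph$ by $r^2|\Ph|^2$ gives
\begin{align*}
\Ps=(x,\beta r^2\log r)+\vec R,\qquad |\partial^k\vec R|=O(r^{2-k})\quad\text{for }0\leq k\leq3.
\end{align*}
Thus $\Ps$ is a conformal $C^1$ immersion of $\Sigma$. In particular, the admissibility conditions of \cite[Theorem A]{michelat2} reduce to ours. The Christoffel symbols of $\Ps$ are $O(|\log r|)$, and
\begin{align}\label{bounds}
\N=\n(p)+O(r|\log r|),\qquad |A|=O(|\log r|),\qquad |\D A|=O(r^{-1}).
\end{align}
If $\beta=0$, then $r^2\Ph$ and $r^2|\Ph|^2$ are smooth, and so is $\Ps$. If $\beta\neq0$, then $H=2\beta\log r+O(1)$ is unbounded. Therefore $\Ps$ is a smooth immersion exactly when $m=0$.

\subsection{Variations vanishing at the ends}

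Let $\omega(\vec X)$ be the $2$-form $H^2d\mathrm{vol}$ of an immersion $\vec X$. For a vector field $\vec Y$ along $\Ps$, let $\delta\omega(\vec Y)$ and $\delta^2\omega(\vec Y)$ be the first two derivatives of $\omega(\Ps+t\vec Y)$ at $t=0$, taken pointwise on $\So$. The second derivative of $W$ is
\begin{align}\label{defQ}
Q(v)=\int_{\So}\delta^2\omega(v\N).
\end{align}
We write $Q(v,w)$ for the associated bilinear form.

\begin{lemma}\label{continuity}
The integral \eqref{defQ} converges absolutely, and $Q$ is continuous on $W^{2,2}(\Sigma)$.
\end{lemma}

\begin{proof}
For $\Ps_t=\Ps+tv\N$ we have
\begin{align*}
\D_i\Ps_t&=(\delta_i^k-tvA_i^k)\D_k\Ps+t\,\D_iv\,\N,\\
\D^2_{ij}\Ps_t&=\big(A_{ij}+t\D^2_{ij}v-tvA_i^kA_{kj}\big)\N-t\big(A_i^k\D_jv+A_j^k\D_iv+v\D_jA_i^k\big)\D_k\Ps.
\end{align*}
By the first line, the metric and the unit normal $\N_t$ of $\Ps_t$ are smooth functions of $tvA$ and $t\D v$ in an orthonormal frame adapted to $\Ps$. The second fundamental form of $\Ps_t$ is $\s{\D^2\Ps_t}{\N_t}$. Since the tangential part of $\N_t$ is $O(t)$, the term in $\D A$ enters only at order $t^2$. With $b=|v||A|+|\D v|$, this gives
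\begin{align*}
|\delta^2\omega(v\N)|\leq C\big(|\D^2v|+|A|\,b\big)^2+C\,|v|\,|A|\,|\D A|\,b.
\end{align*}
Now $A$ and the Christoffel symbols lie in $L^6$, and $\D A\in L^{3/2}$, by \eqref{bounds}. Also $\|v\|_{L^\infty}+\|b\|_{L^6}\leq C\|v\|_{W^{2,2}}$ by the Sobolev embedding. H\"older's inequality bounds the integral by $C\|v\|_{W^{2,2}}^2$.
\end{proof}

\begin{lemma}\label{positive}
Let $v\in W^{2,2}(\Sigma)$ be smooth on $\So$, and let $w\in C_c^\infty(\So)$. Then
\begin{align}\label{square}
Q(v,w)=\frac12\int_{\So}\Lg(|\Ph|^2v)\,\Lg(|\Ph|^2w)\vg.
\end{align}
Moreover, $C_c^\infty(\So)$ is dense in $V_0=\{v\in W^{2,2}(\Sigma):v(P)=0\}$, and $Q\geq0$ on $V_0$.
\end{lemma}

\begin{proof}
Let $\Ph_t$ be the inversion of $\Ps+tw\N$, and let $\Omega\Subset\So$ be a smooth domain containing the support of $w$. The form $(H^2-K)d\mathrm{vol}$ is conformally invariant. By the Gauss--Bonnet theorem, $\int_\Omega K\,d\mathrm{vol}$ is independent of $t$ for both families. Hence $\int_\Omega\omega(\Ps+tw\N)-\int_\Omega\omega(\Ph_t)$ is constant. The mean curvature of $\Ph_t$ is $\frac t2\Lg(|\Ph|^2w)+O(t^2)$, which proves \eqref{square} for $v=w$. Polarisation gives it for $v\in C_c^\infty(\So)$. The general case follows, since both sides depend on $v$ only near the support of $w$.

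A continuous linear form on $W^{2,2}(\Sigma)$ that vanishes on $C_c^\infty(\So)$ is a distribution supported at the points $p_i$. In a chart at $p_i$, its Fourier transform is a polynomial $R$ with $\int_{\R^2}|R(\zeta)|^2(1+|\zeta|^2)^{-2}d\zeta<\infty$, so $R$ is constant. The form is therefore a combination of Dirac masses, and it vanishes on $V_0$. Density follows from the Hahn--Banach theorem. Finally, $Q\geq0$ on $V_0$ by \eqref{square} and Lemma \ref{continuity}.
\end{proof}

\subsection{Translations}

Call $\e\in\R^3$ \emph{compatible} with an end $p$ if $p$ is planar or $\e\in\R\,\n(p)$. By \eqref{end}, this means exactly that $d\s{\n}{\e}$ vanishes at $p$. Let
\begin{align*}
T=\{\s{\n}{\e}(P):\ \e\text{ is compatible with every end}\}\subset\R^n.
\end{align*}
Then $T\neq\{0\}$ if and only if $\n(p_1),\cdots,\n(p_m)$ are parallel. For smooth $\Ps$, the next lemma is the familiar fact that translations lie in the kernel of $Q$.

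\begin{lemma}\label{translation}
If $\e$ is compatible with $p$, then $v=\s{\N}{\e}$ is of class $W^{2,2}\cap W^{1,\infty}$ near $p$. If $\e$ is compatible with every end, then $Q(v+w)=Q(w)$ for all $w\in V_0$. Consequently $q=0$ on $T$, and there the infimum is attained by an admissible function.
\end{lemma}

\begin{proof}
Write $\e=v\N+d\Ps(\xi)$. Differentiating gives $dv=-A(\xi,\cdot)$ and $\D\xi=vA$. Near a compatible end, either $\D A$ is bounded or $|\xi|=O(r|\log r|)$, so in both cases
\begin{align}\label{xi}
|\xi||\D A|=O(|\log r|).
\end{align}
Hence $dv$ is bounded and $|\D^2v|=O(\log^2r)$, which proves the first claim.

The functions $\s{\n}{\e}$ and $\s{\Ph}{\n}$ are Jacobi fields, $\Ph$ is harmonic, and $\Delta_g|\Ph|^2=4$. By \eqref{normal} and the product rule, for every $\e$,
\begin{align}\label{special}
\Lg(|\Ph|^2v)=\Lg\Big(|\Ph|^2\s{\n}{\e}-2\s{\Ph}{\e}\s{\Ph}{\n}\Big)=4\s{\n}{\e}.
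\end{align}
Indeed, the two gradient terms are $\mp4\,\mathbb{I}(\Ph^\top,\e^{\,\top})$, with $\mathbb I$ the second fundamental form of $\Ph$, and they cancel. Now let $\e$ be compatible with every end. By \eqref{square}, \eqref{special} and integration by parts, $Q(v,w)=0$ for $w\in C_c^\infty(\So)$, and so for all $w\in V_0$.

It remains to show that $Q(v)=0$. Write $\omega=\omega(\Ps)$. Since $\Ps$ solves the Willmore equation $\Delta H+H(|A|^2-2H^2)=0$ on $\So$, for any function $y$ and tangent field $\eta$ we have
\begin{align*}
\delta\omega\big(y\N+d\Ps(\eta)\big)=H\big(\Delta y+(|A|^2-2H^2)y\big)d\mathrm{vol}+d\iota_\eta\omega=d\big(H\ast dy-y\ast dH+\iota_\eta\omega\big).
\end{align*}
Let $\varphi_t$ be the local flow of $\xi$. Differentiating $\omega(\Ps\circ\varphi_t)=\varphi_t^\ast\omega$ twice gives
\begin{align*}
\delta^2\omega(d\Ps(\xi))+\delta\omega\big(y\N+d\Ps(\eta)\big)=d(\iota_\xi d\iota_\xi\omega),\qquad\text{with }y=A(\xi,\xi),\quad\eta=\D_\xi\xi=vA\xi.
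\end{align*}
By translation invariance, $\delta^2\omega(v\N)=\delta^2\omega(d\Ps(\xi))$. Therefore $\delta^2\omega(v\N)=d\alpha$, where
\begin{align*}
\alpha=\iota_\xi d\iota_\xi\omega-H\ast dy+y\ast dH-\iota_\eta\omega.
\end{align*}
By \eqref{bounds} and \eqref{xi}, $|\alpha|\leq C(|A|^3+|A||\xi||\D A|)=O(|\log r|^3)$. The integrals of $\alpha$ over small circles around the ends thus tend to $0$, and Stokes' theorem gives $Q(v)=0$. The last claim follows because $v(P)=\s{\n}{\e}(P)$ and $Q\geq0$ on $V_0$.
\end{proof}

\section{Equality of the Morse index and the index of a matrix}\label{equality}

\begin{proof}[Proof of Theorem \ref{ta}]
Let $k$ be the largest dimension of a subspace $S\subset\R^n$ such that $q<0$ on $S\setminus\{0\}$, and fix such an $S$ of dimension $k$. We construct $\Lambda$ so that
\begin{align}\label{chain}
k\leq\Ind\Lambda\leq\Ind_W(\Ps)\leq k.
\end{align}

\textbf{Step 1: Upper bound.} A space on which $Q$ is negative definite meets $V_0$ trivially, by Lemma \ref{positive}. So $v\mapsto v(P)$ maps it injectively to $\R^n$, and $q<0$ at every non-zero point of the image. Hence $\Ind_W(\Ps)\leq k$.

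\textbf{Step 2: The matrix.} For $\varepsilon>0$, the form $Q_\varepsilon=Q+\varepsilon\|\cdot\|_{W^{2,2}}^2$ is continuous, and it is coercive on $V_0$. It therefore has a unique minimiser $v_\varepsilon^a$ on the affine space $\{v:v(P)=a\}$, and $v_\varepsilon^a$ is linear in $a$. The quadratic forms $q_\varepsilon(a)=Q_\varepsilon(v_\varepsilon^a)$ decrease pointwise to $q$ as $\varepsilon\downarrow0$. So the open sets $\{q_\varepsilon<0\}$ increase and cover the unit sphere of $S$, and by compactness one of them contains it. For this $\varepsilon$, the form $a\mapsto Q(v_\varepsilon^a)$ is negative definite on $S$.

Let $e_1,\cdots,e_n$ be the standard basis of $\R^n$. By Lemma \ref{positive}, we can approximate $v_\varepsilon^{e_i}$ in $W^{2,2}$ by functions $w_i\in C^\infty(\Sigma)$ with $w_i(P)=e_i$. Set
\begin{align*}
\Lambda_{i,j}=\frac{Q(w_i,w_j)}{4\pi(2n+1)}.
\end{align*}
Then (1) holds with $v=\sum_ia_iw_i$. As this $v$ is linear in $a$, we get $\Ind\Lambda\leq\Ind_W(\Ps)$. If the approximation is close enough, $\Lambda$ is negative definite on $S$. This proves \eqref{chain}, and hence (2).

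\textbf{Step 3: Conclusion.} We saw that $m=0$ if $\Ps$ is smooth. In that case, and whenever the catenoid ends are parallel, $T\neq\{0\}$. Lemma \ref{translation} gives $S\cap T=\{0\}$, so $k\leq n-\dim T\leq n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tb}]
By Bryant's theorem, recalled in the introduction, Theorem \ref{ta}(3) applies with $n=W(\Ps)/4\pi$.
\end{proof}

\section{Jacobi fields and the index formula}

\begin{proof}[Proof of Theorem \ref{tc}]
Choose smooth cutoff functions $\chi_i$ with disjoint supports and $\chi_i=1$ near $p_i$. For $a\in\R^n$, set
\begin{align*}
v^a=\sum_{i=1}^na_i\chi_i\s{\N}{\n(p_i)},\qquad F^a=\frac14\Lg(|\Ph|^2v^a).
\end{align*}
By Lemma \ref{translation}, $v^a$ is admissible, and $v^a(P)=a$. By \eqref{special}, $F^a=a_i\s{\n}{\n(p_i)}$ near $p_i$. So $F^a$ is smooth on $\Sigma$, with $F^a(P)=a$ and $dF^a(p_i)=0$. Lemmas \ref{continuity} and \ref{positive} give
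\begin{align}\label{inf}
q(a)=Q(v^a)+\inf_{u\in C_c^\infty(\So)}\int_{\So}\Big(4F^a\Lg u+\frac12(\Lg u)^2\Big)\vg.
\end{align}
Write $L^2_g=L^2(\So,d\mathrm{vol}_g)$. Near an end, $d\mathrm{vol}_g$ is comparable to $r^{-4}dx$. Hence a function $h\in C^\infty(\Sigma)$ lies in $L^2_g$ if and only if $h$ and $dh$ vanish at every end.

\textbf{Step 1: If $q(a)>-\infty$, then $a\in E$.} Replacing $u$ by its multiples in \eqref{inf}, we find $|\int F^a\Lg u\vg|\leq C\|\Lg u\|_{L^2_g}$. The Riesz representation theorem provides $h\in L^2_g$ such that
\begin{align}\label{riesz}
\int_{\So}F^a\Lg u\vg=\int_{\So}h\,\Lg u\vg\qquad\text{for all }u\in C_c^\infty(\So).
\end{align}
In other words, $\Lz h=\Lz F^a$ weakly on $\So$. This equation extends across the ends. Indeed, cutting off a smooth test function on the annulus $\delta<r<2\delta$ produces an error of at most
\begin{align*}
C\delta^2+C\delta^{-2}\int_{\{r<2\delta\}}|h|\,dx\leq C\delta^2+C\delta\|h\|_{L^2_g}.
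\end{align*}
By elliptic regularity, $f=F^a-h$ is a smooth solution of $\Lz f=0$ on $\Sigma$. Now $h$ is smooth and lies in $L^2_g$, so $f(P)=a$ and $df(p_i)=0$ for all $i$. Thus $a\in E$.

\textbf{Step 2: The value of $q$ on $E$.} Let $f\in\J$ and $a=f(P)$. Then $h=F^a-f$ lies in $L^2_g$ and satisfies \eqref{riesz}. Let $\Pi$ be the orthogonal projection of $L^2_g$ onto the closure of $\Lg C_c^\infty(\So)$. Completing the square in \eqref{inf} gives
\begin{align}\label{qformula}
q(a)=Q(v^a)-8\,\|\Pi(F^a-f)\|_{L^2_g}^2.
\end{align}
This is a quadratic form on $E$, since $f$ can be chosen linearly in $a$.

\textbf{Step 3: Conclusion.} Let $E_-\subset E$ be a subspace of dimension $\Ind(q|_E)$ on which $q$ is negative definite. Then $q<0$ at all non-zero points of $E^\perp\oplus E_-$. Conversely, any subspace $S$ with this property satisfies
\begin{align*}
\dim S\leq n-\dim E+\dim(S\cap E)\leq n-\dim E+\Ind(q|_E).
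\end{align*}
The formula now follows from \eqref{chain}.
\end{proof}

\section{The diagonal of the matrix}

\begin{proof}[Proof of Theorem \ref{td}]
\textbf{Step 1: Spheres with $m\leq3$.} Let $f\in\J$. If $\n$ is constant, then $f$ is harmonic, hence constant, and there is nothing to prove. Otherwise write, in a chart,
\begin{align*}
g=e^{2\lambda}|dz|^2,\qquad\psi=\s{\Ph_{zz}}{\n},\qquad\n^\ast g_{S^2}=\rho\,|dz|^2.
\end{align*}
The Hopf differential $\psi\,dz^2$ is holomorphic on $\So$, and $\rho=4|\psi|^2e^{-2\lambda}$. The Jacobi equation reads $f_{z\bar z}=-\rho f/2$. Where $\rho>0$, the metric $\rho|dz|^2$ has curvature $1$, that is, $(\log\rho)_{z\bar z}=-\rho/2$. The $(2,0)$ part of the Hessian of $f$ in this metric is
\begin{align*}
\sigma\,dz^2=\big(f_{zz}-(\log\rho)_zf_z\big)dz^2,
\end{align*}
and the last two equations give $\sigma_{\bar z}=0$. The product $\psi\sigma=\psi f_{zz}-(\psi_z-2\lambda_z\psi)f_z$ is smooth across the zeros of $\psi$. So $\psi\sigma\,dz^4$ is a holomorphic quartic differential on $\So$.

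At an end, $\rho$ is $r^{2l}$ times a smooth positive function, where $l\geq0$ is the branching order of $\n$. Since $df(0)=0$,
\begin{align*}
\psi=O(r^{l-2}),\qquad\sigma=f_{zz}-l\,\frac{f_z}{z}+O(r)=O(1).
\end{align*}
So $\psi\sigma$ has at most a double pole, and it has no pole if $l\geq2$. If $l=1$, the Jacobi equation gives $f_{z\bar z}(0)=0$, so $f_z=f_{zz}(0)z+O(r^2)$ and $\sigma=O(r)$. Again there is no pole. By \eqref{end}, $l=0$ only at catenoid ends. Thus $\psi\sigma\,dz^4$ has at most $2m\leq6$ poles, counted with multiplicity. A non-zero quartic differential on $S^2$ has at least $8$, so $\sigma=0$.

The Hessian of $f$ in the metric $\n^\ast g_{S^2}$ is therefore $-f\,\n^\ast g_{S^2}$. With the gradient taken in the same metric, it follows that $\e=f\n+d\n(\mathrm{grad}\,f)$ has zero differential on the connected set $\{\rho>0\}$. Hence $\e$ is constant and $f=\s{\n}{\e}$. This proves (1).

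\textbf{Step 2: Prescribing the diagonal.} If $\Ph$ is non-degenerate, then $E=T$. By Lemma \ref{translation} and Theorem \ref{tc},
\begin{align}\label{nondeg}
q=0\ \text{ on }T,\qquad q=-\infty\ \text{ outside }T,\qquad\Ind_W(\Ps)=n-\dim T.
\end{align}
Assume that the catenoid ends are parallel, so that $T\neq\{0\}$. Let $\tau_i$ be the orthogonal projection of $e_i$ onto $T$ if this projection is non-zero, and any unit vector of $T$ otherwise. Then $0<|\tau_i|\leq1$, and $\sum_ia_i\tau_i=a$ for $a\in T$. The quadratic form
\begin{align*}
M_0(a)=\Big|\sum_{i=1}^na_i\tau_i\Big|^2-\sum_{i=1}^n|\tau_i|^2a_i^2
\end{align*}
has zero diagonal and is non-negative on $T$. It is negative definite on $Z=\{a:\sum_ia_i\tau_i=0\}$, which is a complement of $T$. For large $t>0$, the form
\begin{align*}
M(a)=tM_0(a)+16\pi\sum_{j=1}^n\beta_j^2a_j^2
\end{align*}
is also non-negative on $T$ and negative definite on $Z$. Define the symmetric matrix $\Lambda$ by $M(a)=4\pi(2n+1)\s{\Lambda a}{a}$. It satisfies \eqref{diag}, and $\Ind\Lambda=n-\dim T=\Ind_W(\Ps)$.

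Given $a\in\R^n$, there is an admissible $v$ with $v(P)=a$ and $Q(v)\leq M(a)$. For $a\in T$ this is Lemma \ref{translation}, and for $a\notin T$ it follows from \eqref{inf} and \eqref{nondeg}. By \eqref{square}, there is $w\in C_c^\infty(\So)$ with $Q(w)>0$. Then $Q(v+sw)\rightarrow\infty$ as $s\rightarrow\infty$, so $Q(v+sw)=M(a)$ for some $s\geq0$. This proves (2).

\textbf{Step 3: The trinoid.} The Jorge--Meeks trinoid \cite{jm}, translated so as to avoid the origin, is
\begin{align*}
\Ph(z)=\mathrm{Re}\int^z\big(1-z^4,\ i(1+z^4),\ 2z^2\big)\frac{dz}{(z^3-1)^2}\qquad\text{on }S^2\setminus\{z^3=1\}.
\end{align*}
At a cube root of unity $\zeta$, the integrand has a double pole with residue $\frac49(-\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta,0)$. So there are three catenoid ends, and their normals are not parallel. Hence $T=\{0\}$, and Step 1 and \eqref{nondeg} give $\Ind_W(\Ps)=3$. A symmetric $3\times3$ matrix of index $3$ is negative definite, whereas the entries \eqref{diag} are positive.
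\end{proof}

\begin{remark}
The counterexample does not depend on how $Q$ is renormalised at the catenoid ends. Adding to $Q$ any quadratic form in $v(P)$ leaves $q=-\infty$ on $\R^3\setminus\{0\}$, so the index is still $3$. One could instead shrink the admissible class by requiring the vector field $v\N$ to be Lipschitz. Since $A$ is unbounded, this forces $v=0$ at the catenoid ends, and then arbitrary values $v(P)$ can no longer be prescribed.
\end{remark}

\end{document}
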